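\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\mf}{\mathrm{mf}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Metastates in finite-range random field models:\\
Gaussian weights, random restoration of symmetry,\\
and the return of the invisible states}
\author{Claude}
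\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iacobelli and K\"ulske showed that a disordered mean-field system at phase coexistence selects a single pure state, with probabilities given by a Gaussian vector, and they conjectured the same for lattice models. We prove this for periodic boundary conditions in all dimensions $d\geq3$, without any symmetry between the phases. The result holds for finite-range versions of their non-degenerate models, at arbitrary temperature and disorder strength, and for a class of nearest-neighbor models at low temperature and weak disorder. In particular two coexisting phases are each seen with probability $1/2$. Two things change on the lattice. Almost surely no mixture is a limit point of the finite-volume states. Moreover, under an explicit second-order condition, the states which are invisible in mean-field theory get positive weight. An example is a finite-range ferromagnetic Ising model in a symmetric two-valued random field, in which a paramagnetic phase coexists with the two ferromagnetic ones and all three are visible.
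\end{abstract}

\noindent{\bf AMS subject classification:} 82B44, 82B26, 82B20, 60K35.

\smallskip
\noindent{\em Keywords:} Gibbs measures, disordered systems, metastates, first-order transitions, random field Ising model.

\section{Introduction}

When several phases of a disordered system coexist, a large finite sample has to choose among them, and its choice depends on the disorder in the whole volume. The metastate of Aizenman and Wehr \cite{AW} and Newman and Stein \cite{NS} records the statistics of this choice. Following the examples in \cite{Ku}, Iacobelli and K\"ulske \cite{IK} computed it for all non-degenerate mean-field models with local disorder and finitely many values of spin and disorder. They attached a stability vector to each phase and proved that the system selects the phase whose vector has the largest scalar product with a Gaussian vector. So two phases always have equal weights, and a phase whose vector lies in the convex hull of the others is never seen. They asked whether lattice models behave in the same way. They expected so, and named the two steps which a proof would need: coexistence, and dominance of one phase in a typical sample.

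For symmetric models the first step is due to Bricmont and Kupiainen \cite{BK}. Ding and Zhuang \cite{DZ} found a short proof, which has been extended to the whole low-temperature regime of the Ising model \cite{DLX} and to other models with a symmetry relating the phases \cite{CZLZ,JKK}. An approach without symmetry was outlined by Zahradn\'{\i}k \cite{Za93}, and one for the symmetric Kac model by Bovier and K\"ulske \cite{BoKu}. The explicit metastates in the literature mostly concern mean-field models (see \cite{Bo} and recently \cite{KoKu}) or random boundary conditions \cite{ENS}. We know of no determination of the metastate for a lattice model with bulk disorder and phases unrelated by symmetry.

The second step has a difficulty which is absent both in mean-field theory and under symmetry. In a volume of side $N$ the fluctuations which select the phase have size $N^{d/2}$, and this is much smaller than the surface $N^{d-1}$. The mean free energies of the phases must therefore be shown to agree far beyond surface order, although every large sample contains rare regions in which a given phase is unstable.

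In this paper we carry out both steps, and we identify the stability vectors of the lattice model. They belong to an infinite-dimensional space, and this changes the answer to the question of visibility.

\subsection{The models: mean-field blocks and nearest-neighbor spins}

Throughout $d\geq3$. The sets $E$ of spin values and $E'$ of disorder values are finite, and the disorder variables are independent with a law $\pi\in\PP(E')$ of full support. All our Hamiltonians have the form
\begin{equation}\label{ham}
\sum_x V(\s_x,\eta_x)+\sum_{\{x,y\}:\,x\sim y}U(\s_x,\s_y),
\end{equation}
with the inverse temperature included. We write $\mu_N[\eta]$ for the Gibbs measure on the torus $\T_N$, which we identify with a cube of side $N$ centered at the origin of $\Z^d$.

We first recall the setting of \cite{IK}. A mean-field model is given by a function $F$ on $\PP(E)$ and strictly positive a priori measures $\alpha[b]\in\PP(E)$, $b\in E'$. Its free energy functional is
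\[
\Phi[\pi](\hat\nu)=F(\pi\hat\nu)+\sum_b\pi(b)S(\hat\nu(b)|\alpha[b]),\qquad
\hat\nu\in\PP(E)^{E'},\quad \pi\hat\nu=\sum_b\pi(b)\hat\nu(b),
\]
where $S$ is the relative entropy. Coexistence points move when the model is put on a lattice, so we let $F$ and $\alpha$ depend on a parameter $t$ near $0\in\R^l$. We assume that they are twice continuously differentiable in all variables.

For a minimizer $\hat\nu_j$ at $t=0$ put $\nu_j=\pi\hat\nu_j$ and
\[
B^\mf_j[b]=\log\sum_ae^{-dF_{\nu_j}(a)}\alpha[b](a),\qquad
\gamma_j[b](a)=e^{-B^\mf_j[b]-dF_{\nu_j}(a)}\alpha[b](a).
\]
The mean-field equation reads $\hat\nu_j(b)=\gamma_j[b]$. A non-degenerate minimizer continues to a local minimizer for $(t,\pi')$ near $(0,\pi)$. We denote its total spin distribution by $\nu_j(t,\pi')$ and its free energy by $\Phi_j(t,\pi')$. On the tangent space of $\PP(E')$ one has $B^\mf_j=-\nabla_\pi\Phi_j(0,\pi)$, see \cite{IK}.

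\begin{defn}
The mean-field model is {\em non-degenerate} if the following holds.
\begin{enumerate}
\item[1)] At $t=0$ there are finitely many minimizers $\hat\nu_1,\dots,\hat\nu_k$, $k\geq2$, all with positive definite Hessian.
\item[2)] The vectors $B_j^\mf$ are distinct modulo constants.
\item[3)] The minimizers form $l+1$ orbits under some group of symmetries, with representatives $j_0,\dots,j_l$, and $t\mapsto(\Phi_{j_i}(t,\pi)-\Phi_{j_0}(t,\pi))_{1\leq i\leq l}$ has an invertible derivative at $0$.
\end{enumerate}
Here a symmetry is a pair of permutations of $E$ and $E'$ which preserves $F$, $\alpha$ and $\pi$ for all $t$.
\end{defn}

Conditions 1) and 2) are those of \cite{IK}. Condition 3) only says that there are enough parameters. It can always be met with the trivial group and $l=k-1$, by adding to $F$ a combination of $k-1$ functions which separate the $\nu_j$.

\begin{defn}\label{block}
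The {\em block model} with block size $n$ and coupling $J>0$ has spins $\s_x\in E^n$ and disorder $\eta_x\in(E')^n$ at each $x\in\Z^d$. With $L_x=\frac1n\sum_i\delta_{\s_{x,i}}$ and the Euclidean norm on $\R^E$,
\[
V(\s_x,\eta_x)=nF(L_x)-\sum_{i=1}^n\log\alpha[\eta_{x,i}](\s_{x,i}),\qquad U(\s_x,\s_y)=nJ|L_x-L_y|^2 .
\]
\end{defn}

This is a model of Kac type. As in \cite{LMP}, the range is large but stays fixed in the thermodynamic limit. Neither the temperature nor the disorder is assumed to be small.

\begin{defn}\label{lowT}
Let $\{1,\dots,k\}\subset E$, and let $W$ be a symmetric function on $E^2$ with $W(j,j)=0$ for $1\leq j\leq k$ and $W\geq1$ otherwise. Let $h$ be a function on $E\times E'$ with $\E h(a,\eta_0)=0$ for all $a$. The {\em nearest-neighbor model} has $\s_x\in E$, $\eta_x\in E'$ and
\[
V(a,b)=\beta\bigl(t_a+g\,h(a,b)\bigr),\qquad U=\beta W,
\]
where $t_a=0$ for $a\notin\{1,\dots,k\}$.
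\end{defn}

This class contains the Ising, Potts and Blume--Capel models in random fields with no symmetry.

\subsection{The metastate and the stability vectors}

If the pair $(\mu_N[\eta],\eta)$ converges in law for the product topology, the conditional law $\kappa[\eta]$ of the first component of the limit given $\eta$ is the {\em AW-metastate}. By a {\em phase} we mean a measurable, translation covariant family of infinite-volume Gibbs measures which are almost surely extremal. We order $\Z^d$ lexicographically.

\begin{defn}
Let $\mu_j$ be a phase, and let $\eta_0'$ be an independent copy of $\eta_0$. Put
\[
\Delta_j=-\log\mu_j[\eta]\bigl(e^{V(\s_0,\eta_0)-V(\s_0,\eta_0')}\bigr),\qquad
B_j=\E[\Delta_j\mid\eta_y,\ y\leq0].
\]
We call $B_j\in L^2(\P)$ the {\em stability vector} of $\mu_j$.
\end{defn}

\begin{defn}
A model obeys the {\em Gaussian selection rule} with phases $\mu_1,\dots,\mu_k$ if their stability vectors are distinct and the following two statements hold.
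\begin{enumerate}
\item[(i)] The AW-metastate exists along the full sequence of tori and equals
\begin{equation}\label{weights}
\kappa[\eta]=\sum_{j=1}^kw_j\,\delta_{\mu_j[\eta]},\qquad w_j=\P\Bigl(G_j>\max_{i\neq j}G_i\Bigr),
\end{equation}
where $G$ is a centered Gaussian vector with $\E G_iG_j=\E B_iB_j$.
\item[(ii)] Almost surely every limit point of $(\mu_N[\eta])_N$ is one of $\mu_1[\eta],\dots,\mu_k[\eta]$.
\end{enumerate}
\end{defn}

The geometric lemma of \cite{IK}, applied in the span of the $B_j$, shows that $w_j>0$ exactly when $B_j$ is an extreme point of the convex hull of $B_1,\dots,B_k$. The mean-field weights $w_j^\mf$ of \cite{IK} are given by \eqref{weights} with the covariances $\Cov_\pi(B_i^\mf,B_j^\mf)$.

\subsection{Main theorems}

\begin{thm}\label{thm1}
For every non-degenerate mean-field model there is $J_0>0$ with the following property. For $0<J\leq J_0$ and $n\geq n_0(J)$ there is a parameter $t_n$ at which the block model obeys the Gaussian selection rule with $k$ phases $\mu_1,\dots,\mu_k$.

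As $n\to\infty$ we have $t_n\to0$ and $w_j\to w_j^\mf$. The law under $\mu_j[\eta]$ of any fixed finite family of spins approaches the product of the $\gamma_j[\eta_{x,i}]$, in probability.
\end{thm}

\begin{thm}\label{thm2}
Suppose in Definition \ref{lowT} that the functions $h(1,\cdot),\dots,h(k,\cdot)$ are distinct. For all large $\beta$ and all $0<g\leq g_0$, with $g_0$ independent of $\beta$, there is a parameter $t$ at which the nearest-neighbor model obeys the Gaussian selection rule with $k$ phases. As $\beta\to\infty$ and $g\to0$,
\[
t\to0,\qquad\E\mu_j(\s_0=j)\to1,\qquad B_j/(\beta g)\to-h(j,\eta_0)\quad\text{in }L^2 .
\]
\end{thm}

Since $G_1-G_2$ is symmetric, the random restoration of symmetry is exact on the lattice.

\begin{cor}
If $k=2$ in either theorem, then $\kappa[\eta]=\frac12\delta_{\mu_1[\eta]}+\frac12\delta_{\mu_2[\eta]}$.
\end{cor}

Invisibility, on the other hand, is fragile.

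\begin{thm}\label{thm3}
Suppose in Theorem \ref{thm1} that the $k$ pairs $(\nabla_\pi\Phi_j,\nabla_\pi^2\Phi_j)(0,\pi)$ are affinely independent. Then, for small $J$ and $n\geq n_0(J)$, the vectors $B_1,\dots,B_k$ are affinely independent, and $w_j>0$ for every $j$.
\end{thm}

{\bf Comment.} In mean-field theory only $\sqrt n(\hat\pi_n-\pi)$ matters, where $\hat\pi_n$ is the empirical law of the disorder. So the stability vectors lie in a space of dimension $|E'|-1$, and a two-valued field makes only two phases visible. On the lattice each block also contributes a term which is quadratic in its own fluctuation. These terms add up to a further Gaussian variable of order $N^{d/2}$. Statement (ii) of the selection rule has no mean-field counterpart either: there the system returns to mixtures infinitely often \cite{Ku}.

The theorems concern periodic boundary conditions and points where all $k$ phases coexist. We do not treat large $J$ or smooth Kac kernels.

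\subsection{An Ising random-field example}

Take $E=E'=\{\pm1\}$, $\pi$ uniform, $F=-\beta m^2/2$ with $m$ the magnetization, and $\alpha[b](a)\propto e^{hab}$. If $m_x$ is the magnetization of block $x$, the Hamiltonian is, up to a constant,
\begin{equation}\label{rfim}
-\Bigl(\frac\beta2-dJ\Bigr)n\sum_xm_x^2-Jn\sum_{x\sim y}m_xm_y-h\sum_{x,i}\eta_{x,i}\s_{x,i}.
\end{equation}
This is a random field Ising model with ferromagnetic pair interactions of finite range. Its mean-field version has a line of first-order transitions \cite{Ah}, on which the paramagnetic phase is invisible \cite{IK}.

\begin{cor}
Let $\beta$ be large, $J\leq J_0(\beta)$ and $n\geq n_0(\beta,J)$. There is $h>0$ at which \eqref{rfim} has two ferromagnetic phases $\mu_\pm$ and a paramagnetic phase $\mu_0$, and
\[
\kappa[\eta]=w_0\,\delta_{\mu_0[\eta]}+\frac{1-w_0}2\bigl(\delta_{\mu_+[\eta]}+\delta_{\mu_-[\eta]}\bigr),\qquad w_0>0,\qquad\lim_{n\to\infty}w_0=0 .
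\]
\end{cor}

\begin{proof}
Let $\pi'(\pm1)=(1\pm y)/2$. By Legendre duality the non-degenerate minimizers and their values are those of
\[
\Psi(m,y)=\frac{\beta m^2}2-\sum_\pm\frac{1\pm y}2\log\frac{\cosh(\beta m\pm h)}{\cosh h}.
\]
For $h=\beta\lambda$ and $\beta\to\infty$ we have $\Psi(m,0)/\beta\to m^2/2-\max(|m|,\lambda)+\lambda$. At $\lambda=1/2$ this has the minimizers $0,\pm1$, and near them $\partial_m^2\Psi=\beta+o(1)$. So for $\lambda$ near $1/2$ there are non-degenerate local minimizers $0,\pm m^*$, and $\partial_h(\Psi(m^*,0)-\Psi(0,0))\to1$. Hence they are the global minimizers at some $h=\beta/2+o(\beta)$, and 3) holds with the parameter $h$ and the spin flip.

The first derivatives of the three free energies in $y$ are $0$ and $\mp(h+o(1))$. The second derivatives $-(\partial_m\partial_y\Psi)^2/\partial_m^2\Psi$ equal $-\beta+o(1)$ at $0$ and $o(1)$ at $\pm m^*$. So Theorems \ref{thm1} and \ref{thm3} apply.
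\end{proof}

\subsection{Strategy of proof}

Section \ref{sec:wells} states one theorem which covers both classes of models. Its proof uses no cluster expansion.

In Section \ref{sec:mix} we show that if islands of the wrong phase are rare, then the free energy of a phase is a sum of almost local terms. We exchange two independent samples on a cluster, as in van den Berg \cite{vdB}. This device was applied to ratios of partition functions in \cite{AHP}.

In Section \ref{sec:coex} we show that such a decomposition makes islands rare on the next scale. It rests on the coarse-graining of Fisher, Fr\"ohlich and Spencer \cite{FFS}, applied to free energy differences as in \cite{DZ}. The induction closes because the decomposition is needed only for an expectation. The tail estimate then comes from a concentration inequality whose constants do not depend on the earlier steps. Contours, and the use of cutoffs to locate the coexistence point, are adapted from Pirogov--Sinai theory \cite{PS,Za84}.

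Section \ref{sec:torus} proves a quenched version of the decomposition of the periodic partition function of Borgs and Koteck\'y \cite{BoKo}, and derives the metastate. Section \ref{sec:appl} returns to the two classes of models.

\section{Models with wells}\label{sec:wells}

Consider \eqref{ham} with a finite spin space $\cS$, a symmetric $U$, and $\eta_x\in(E')^n$. Let $\cS$ be partitioned into nonempty {\em wells} $\cS_1,\dots,\cS_k$ and a rest $\cS_0$, and let $u\geq0$ be a function on the union of the wells. Put
\[
z_j(\eta_x)=\sum_{a\in\cS_j}e^{-V(a,\eta_x)},\qquad e_j=\E\log z_j ,
\]
and let $\rho_j[\eta_x]$ be the probability measure $e^{-V}/z_j$ on $\cS_j$. If $\cS_0$ is empty we omit the index $0$. We assume the following, with constants $K,\tau,s,\e>0$ and an integer $r_0\geq1$.
\begin{enumerate}
\item[(W1)] $0\leq U\leq K\tau$, $U\geq\tau$ between different wells, and $e_0\leq\max_{j\geq1}e_j-\tau$.
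\item[(W2)] $U(a,a')\leq u(a)+u(a')$ if $a,a'$ lie in the same well, and $u\leq\e\tau$. The variables $m_j(\eta_x)=\rho_j[\eta_x](e^{u/\e})$ satisfy $\E m_j\leq2$.
\item[(W3)] Changing one of the $n$ coordinates of $\eta_x$ changes $V$ by at most $s/\sqrt n$.
\item[(W4)] $u\leq2^{r_0-1}\sqrt\e$, and $\theta:=\min(\tau,\tau^2/s^2)\geq r_0/\e$.
\end{enumerate}

\begin{thm}\label{general}
There are $\e_0,c,C>0$, depending only on $d,k,K$, with the following property. Let $V,U,u$ depend continuously on a parameter $t$ and satisfy (W1)--(W4) with fixed wells and constants, and $\e\leq\e_0$. Then there are continuous functions $f_1(t),\dots,f_k(t)$ such that:
\begin{enumerate}
\item[(a)] $|f_j-e_j|\leq C\e^c\tau$, and $f_i=f_j$ if a symmetry of all the data maps $\cS_i$ to $\cS_j$.
\item[(b)] If $f_1(t)=\dots=f_k(t)$, there are phases $\mu_1,\dots,\mu_k$ with $\E\mu_j(\s_0\notin\cS_j)\leq Ce^{-c\theta}$.
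\item[(c)] If in addition their stability vectors are distinct, the Gaussian selection rule holds.
\end{enumerate}
\end{thm}

{\bf Conventions.} Until Section \ref{sec:appl}, $c$ and $C$ depend only on $d,k,K$. We will fix a small $c_*=c_*(d,k)$ and choose $\e_0$ last. For a vector indexed by the wells, $\osc$ is the maximum minus the minimum. Put
\[
\xi_x=\max_{0\leq j\leq k}|\log z_j(\eta_x)-e_j| .
\]
By (W3) and the bounded differences inequality, $\|\xi_x\|_p\leq C_ps\leq C_p\sqrt\e\,\tau$ for all $p$.

Connectivity and inner and outer boundaries refer to nearest neighbors. Distances and diameters refer to the maximum norm, and $Q(x,r)$ is the cube of radius $r$ around $x$. A finite set is {\em solid} if its complement is connected. We use the following fact \cite{DP,Ti}.
\begin{enumerate}
\item[(T)] The inner and the outer boundary of a connected solid set are each connected by steps of length one in the maximum norm.
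\end{enumerate}

\section{Locality of the free energy within a phase}\label{sec:mix}

Fix a well $j$ and put $\chi=e^{-u}1_{\cS_j}$. For finite $\Lambda$ let
\[
Z^j(\Lambda)=\sum_{\s\in\cS^\Lambda}\ \prod_{x\in\Lambda}e^{-V(\s_x,\eta_x)}\prod_{\{x,y\}\subset\Lambda,\,x\sim y}e^{-U(\s_x,\s_y)}\prod_{x\in\Lambda,\,y\notin\Lambda,\,x\sim y}\chi(\s_x),
\]
and let $\mu^j_\Lambda$ be the corresponding probability measure. By (W2), $e^{-U(a,a')}\geq\chi(a)\chi(a')$. Given the spins, declare each bond in $\Lambda$ independently {\em closed} with probability $\chi(\s_x)\chi(\s_y)e^{U(\s_x,\s_y)}$, and {\em open} otherwise. A closed bond has weight $\chi(\s_x)\chi(\s_y)$, so it acts on both ends like the boundary condition.

Let $P_{\Lambda,\Lambda'}$ be the law of two independent samples in $\Lambda$ and $\Lambda'$. We write $S\leftrightarrow S'$ if the two sets are joined by a path of bonds each of which is open in at least one sample.

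\begin{lem}\label{swap}
Let $S$ be finite, $D=(\Lambda\triangle\Lambda')\setminus S$, and let $\tilde\Lambda,\tilde\Lambda'$ arise from $\Lambda,\Lambda'$ by exchanging their parts in $S$. Then
\begin{equation}\label{swapid}
Z^j(\Lambda)Z^j(\Lambda')\,P_{\Lambda,\Lambda'}(S\not\leftrightarrow D)=Z^j(\tilde\Lambda)Z^j(\tilde\Lambda')\,P_{\tilde\Lambda,\tilde\Lambda'}(S\not\leftrightarrow D).
\end{equation}
If $S\subset\Lambda\cap\Lambda'$, the marginals of $\mu^j_\Lambda$ and $\mu^j_{\Lambda'}$ on $S$ differ by at most $P_{\Lambda,\Lambda'}(S\leftrightarrow D)$ in total variation. Under $\mu^j_\Lambda$, two events depending on $S$ and $S'$ have covariance at most $P_{\Lambda,\Lambda}(S\leftrightarrow S')$ in absolute value.
\end{lem}

\begin{proof}
Let $\bar S$ consist of $S$ and all sites joined to it. No bond leaving $\bar S$ is open, so the weight of each sample is a product of a factor from $\bar S$ and a factor from its complement. If $\bar S\cap D=\emptyset$, exchanging the samples on $\bar S$ gives a pair on $\tilde\Lambda,\tilde\Lambda'$ with the same weight and the same $\bar S$. This bijection proves all three claims.
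\end{proof}

A connected solid set $A$ is an {\em island} if all spins on its outer boundary and none on its inner boundary lie in $\cS_j$. Under $\mu^j_\Lambda$ with $\Lambda$ solid, every site with $\s_x\notin\cS_j$ lies in an island: take its cluster of such sites and fill the holes. This island and its outer boundary lie in $\Lambda$, so its diameter is at most $\diam\Lambda-2$.

Let $q_j(A)$ be the maximum, over spins in $\cS_j$ on the outer boundary, of the conditional Gibbs probability that $A$ is an island. It depends only on the disorder in $A$. Our induction hypothesis is
\begin{equation}\tag{$I_L$}
\E\min\Bigl(1,\sum_Aq_j(A)\Bigr)\leq C_1e^{-c_1\theta\sqrt{D+1}}\qquad\text{for all $j$ and }0\leq D\leq L .
\end{equation}
The sum is over connected solid sets with first site $0$ and diameter $D$. The constants $c_1,C_1$ depend only on $d,k$ and are fixed in Proposition \ref{induction}.

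\begin{lem}\label{perc}
Assume $(I_{L-2})$, where $L\leq\infty$. There are translation covariant variables $Y_x(\ell)\in[0,1]$, depending only on the disorder in $Q(x,\ell)$, such that $\E Y_x(\ell)\leq C\e^{1/4}e^{-c\sqrt\ell}$ and
\[
P_{\Lambda,\Lambda'}\bigl(x\leftrightarrow Q(x,R-1)^c\bigr)\leq\sum_{\ell\geq R}Y_x(\ell)
\]
for all $R\geq1$ and all solid $\Lambda,\Lambda'$ of diameter at most $L$.
\end{lem}

\begin{proof}
In one sample put $\bar u_y=u(\s_y)$ if $\s_y\in\cS_j$, $\bar u_y=\infty$ if $\s_y\notin\cS_j$, and $\bar u_y=0$ outside the volume. We attach cubes to three kinds of events.

(a) An open bond at $y$ with $\bar u\leq\sqrt\e$ at both ends gets the cube $Q(y,1)$. Given the spins, such a bond exists with probability at most $4d\sqrt\e$.

(b) Call $y$ a {\em peak of order} $r\geq0$ if $2^r\sqrt\e<\bar u_y\leq2^{r+1}\sqrt\e$ and $\bar u\leq2\bar u_y$ at all neighbors of $y$. It gets the cube $Q(y,r+1)$. Given the other spins and $\s_y\in\cS_j$, its probability is at most
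\begin{equation}\label{peak}
\frac{\rho_j(u>2^r\sqrt\e)}{\rho_j\bigl(e^{-2d(u+2^{r+2}\sqrt\e)}\bigr)}\leq m_j(\eta_y)^2\exp\bigl(-2^{r-1}/\sqrt\e\bigr).
\end{equation}
Here we used (W2), Markov's inequality in the numerator and Jensen's inequality in the denominator.

(c) An island $A$ with first site $y$ and diameter $D\leq L-2$ gets the cube $Q(y,D+r_0)$. Given the spins outside $A$, its probability is at most $q_j(A)$.

Call a cube {\em occupied} if one of its events occurs. Every open bond lies in an occupied cube. Indeed, if it is not of type (a), start at an end with $\bar u>\sqrt\e$ and move to a neighbor with more than twice the value of $\bar u$ as long as possible. We either reach a peak whose order is at least the number of steps, or by (W4) we reach a site with $\bar u=\infty$ in at most $r_0-1$ steps.

Let $a(Q)$ be the minimum of $1$ and the sum of the bounds attached to $Q$. It depends only on the disorder in $Q$ and bounds the probability that $Q$ is occupied, given the spins outside $Q$. If $Q$ has radius $r$, then
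\[
\E a(Q)\leq C\sqrt\e\,e^{-\sqrt r}.
\]
For (b) this follows from $\min(1,v)\leq\sqrt v$ and $\E m_j\leq2$. For (c) it follows from $(I_{L-2})$ and $\theta\sqrt{D+1}\geq\sqrt{D+r_0}/\e$. By successive conditioning, the probability that each cube of a disjoint family is occupied in at least one of the two samples is at most $\prod2a(Q)$.

A {\em chain} from $x$ is a sequence of cubes $Q_1\ni x,Q_2,\dots$ in which consecutive cubes meet and all other pairs are disjoint. Its length is the sum of the diameters. If $x$ is joined to a site at distance $R$, a shortest sequence of occupied cubes linking the two sites is a chain of length at least $R$. Its odd cubes are disjoint, and so are its even cubes. Hence it is occupied with probability at most $\prod_i(2a(Q_i))^{1/2}$. Let $Y_x(\ell)$ be the minimum of $1$ and the sum of these products over the chains of length $\ell$.

By Cauchy--Schwarz and independence the mean of such a product is at most $\prod_i(2\E a(Q_i))^{1/2}$. Given the radii $r_i$ there are at most $\prod_i(2r_i+1)^{2d}$ chains, and $\sum_i\sqrt{r_i}\geq\sqrt{\ell/2}$. Therefore
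\[
\E Y_x(\ell)\leq e^{-\sqrt{\ell/2}/4}\sum_{i\geq1}\Bigl(C\e^{1/4}\sum_{r\geq1}(2r+1)^{2d}e^{-\sqrt r/4}\Bigr)^i\leq C\e^{1/4}e^{-c\sqrt\ell}.\qedhere
\]
\end{proof}

The same walk and \eqref{peak} give, for every infinite-volume Gibbs measure $\mu$ and $v\geq\sqrt\e$,
\begin{equation}\label{tail}
\mu(\bar u_x>v)\leq\sum_{y\in Q(x,r_0)}\Bigl(\mu(\s_y\notin\cS_j)+r_0\,m_j(\eta_y)^2e^{-v/(4\e)}\Bigr).
\end{equation}

For $x\in\Lambda$ let $\psi_j(x,\Lambda)=\log Z^j(\Lambda)-\log Z^j(\Lambda\setminus\{x\})$.

\begin{lem}\label{local}
Assume $(I_{L-2})$ and $\osc e\leq\tau$. Let $\Lambda,\Lambda'\ni x$ have diameter at most $L$ and agree in $Q(x,R-1)$. Suppose that they are solid, and remain so when $x$ is removed. Then
\[
|\psi_j(x,\Lambda)-\psi_j(x,\Lambda')|\leq2M_x\min\Bigl(1,\sum_{\ell\geq R}Y_x(\ell)\Bigr),\qquad M_x=C\tau+2\sum_{y\in Q(x,1)}\xi_y .
\]
\end{lem}

\begin{proof}
We have $0\leq\psi_j(x,\Lambda)-\log Z^j(\{x\})\leq M_x$. The lower bound comes from closing the bonds at $x$. For the upper bound, force the spins at $x$ and its neighbors into $\cS_j$. The bonds involved change the weight by at most $e^{C\tau}$, and $z_i(\eta_y)\leq e^{\tau+2\xi_y}z_j(\eta_y)$ for all $i\geq0$.

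This proves the claim if $\sum_{\ell\geq R}Y_x(\ell)\geq1/2$. Otherwise apply \eqref{swapid} to $(\Lambda,\Lambda'\setminus\{x\})$ with $S=\{x\}$, and use Lemma \ref{perc}.
\end{proof}

With $H_x=\{y:y\leq x\}$ define the local free energies
\[
\varphi_j^r(x)=\psi_j\bigl(x,H_x\cap Q(x,r)\bigr),\qquad f_j^r=\E\varphi^r_j(0).
\]
The $f_j^r$ are continuous in $t$, and $|f^0_j-e_j|\leq2d\e\tau$. Under the assumptions of Lemma \ref{local}, H\"older's inequality gives for $p=8(d+1)$
\begin{equation}\label{incr}
\|M_xY_x(\ell)\|_p\leq C\e^c\tau e^{-c\sqrt\ell},\qquad
\|\varphi_j^r(x)-\varphi_j^{r-1}(x)\|_p\leq C\e^c\tau e^{-c\sqrt r}\quad(1\leq r\leq L/2).
\end{equation}

\section{Coexistence}\label{sec:coex}

\subsection{Sums over sets with a given boundary}

An {\em $m$-pair} $(\Gamma,A)$ consists of a connected set $\Gamma\ni0$ of at most $m$ sites and a finite set $A$ such that every bond leaving $A$ has an end in $\Gamma$. Thus $A$ has at most $2dm$ boundary bonds, and
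\begin{equation}\label{iso}
|A|\leq Cm^{d/(d-1)},\qquad|A|\leq(\diam A+1)\,m .
\end{equation}
The next lemma extends the estimate of \cite{FFS} to dependent variables.

\begin{lem}\label{chain}
Let $X_x$ be translation covariant and depend only on the disorder in $Q(x,\ell)$, $\ell\geq1$. With $p=8(d+1)$ and the maximum taken over $m$-pairs,
\[
\E\max\Bigl(\sum_{x\in\Gamma}|X_x|+\Bigl|\sum_{x\in A}(X_x-\E X_x)\Bigr|\Bigr)\leq C\ell^d\,\|X_0\|_p\,m .
\]
\end{lem}

\begin{proof}
We prove the bound $C\ell^d\delta^{2/p}m$ when $|X_0|\leq1$ and $\E|X_0|\leq\delta\leq1$. The lemma then follows by normalizing $\|X_0\|_p=1$ and splitting $X_x$ according to the events $|X_x|\leq1$ and $2^i<|X_x|\leq2^{i+1}$, $i\geq0$, because $\sum_i2^{i+1}(2^{-ip})^{2/p}<\infty$.

Split $\Z^d$ into $\ell'=(2\ell+1)^d$ sublattices, on each of which the $X_x$ are independent. H\"older's inequality gives two bounds for a finite set $D$. First, $\E\exp(\sum_D|X_x|/\ell')\leq\exp(2\delta|D|/\ell')$. Second, any signed sum of the $X_x-\E X_x$ over $D$ is sub-Gaussian with variance factor $\ell'|D|$.

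Let $b=2^{i_0}$ satisfy $b\leq\delta^{-1/(d+1)}<2b$. If $m\geq b$, let $D(\Gamma)$ be the union of the dyadic cubes of side $b$ which meet $\Gamma$. This is a connected family of at most $Cm/b$ cubes. If $m<b$, let $D(\Gamma)=Q(0,2b)$. In both cases there are at most $e^{Cm/b}$ possibilities, and $|D(\Gamma)|\leq Cb^dm$. The first bound gives
\begin{equation}\label{fine}
\E\max_\Gamma\sum_{x\in D(\Gamma)}(|X_x|+\delta)\leq C\ell'm/b+C\delta b^dm\leq C\ell'\delta^{1/(d+1)}m .
\end{equation}

Let $A^i$ be the union of the dyadic cubes of side $2^i$ which are at least half filled by $A$. Both $\Gamma$ and $A\triangle A^{i_0}$ lie in $D(\Gamma)$, so it remains to treat the sum over $A^{i_0}$.

Consider two adjacent cubes of which exactly one lies in $A^i$. By the isoperimetric inequality in their union, they contain at least $c2^{i(d-1)}$ boundary bonds of $A$. So there are at most $m_i=Cm2^{-i(d-1)}$ such pairs. They determine $A^i$, which is empty if $m_i<1$. Each pair meets $\Gamma$. List them in the order in which they are met by a tour of $\Gamma$ from $0$ with at most $2m$ steps. In units of $2^i$ the successive displacements have total length at most $C(m2^{-i}+m_i)\leq C2^{i(d-2)}m_i$. Hence there are at most $\exp(C(i+1)m_i)$ possibilities for $(A^i,A^{i+1})$.

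The set $A^i\triangle A^{i+1}$ is covered by the cubes of side $2^{i+1}$ which contain one of the pairs, so it has at most $C2^im$ sites. By the sub-Gaussian bound, the expected maximum of the centered sum over $A^{i_0}$ is at most
\[
C\sum_{i\geq i_0}\bigl(\ell'\,2^im\,(i+1)m_i\bigr)^{1/2}\leq C\sqrt{\ell'}\,m\sum_{i\geq i_0}\sqrt{i+1}\,2^{-i(d-2)/2}\leq C\sqrt{\ell'}\,m\,b^{-1/4}.
\]
Here we used $d\geq3$. Since $b^{-1/4}\leq C\delta^{2/p}$, this and \eqref{fine} finish the proof.
\end{proof}

\subsection{The Peierls estimate}

We work either on the torus, or in a finite volume with boundary spins in $\cS_j$. Give $x$ the {\em label} $\lambda_x=i$ if $\s_x\in\cS_i$, and the label $j$ if it lies outside the volume. Call $x$ a {\em defect} unless $\lambda$ is a nonzero constant on $Q(x,1)$. Non-defects at distance one have the same label.

A finite set $\Gamma$ is a {\em frame} of a configuration if its outer boundary contains no defect and each component of its complement has a constant label on its inner boundary. Let $A_i$ be the union of the components with boundary label $i$. It is determined by $(\Gamma,\lambda_\Gamma)$. In $\Z^d$ every component of the set of defects is a frame, by (T).

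Let $\|\Gamma\|$ be the number of sites of label $0$ in $\Gamma$ plus the number of bonds in $\Gamma$ which join different wells. If $x$ is a defect, $Q(x,1)$ contains such a site or bond. The sites within distance one of that site, or of both ends of that bond, form a box of defects which contains $x$. So for a frame
\begin{equation}\label{energy}
\|\Gamma\|\geq3^{-d}\,\#\{\text{defects in }\Gamma\}.
\end{equation}

\begin{lem}\label{peierls}
Let $\osc e\leq2c_*\tau$. Fix $(\Gamma,\lambda_\Gamma)$ such that the sets $A_i$, $i\neq j$, lie in the volume. The probability that $\Gamma$ is a frame with these labels is at most
\[
\exp\Bigl(-\tau\|\Gamma\|+3c_*\tau|\Gamma|+2\sum_{x\in\Gamma}\xi_x\Bigr)\prod_{i\neq j}\frac{Z^i(A_i)}{Z^j(A_i)} .
\]
\end{lem}

\begin{proof}
Bound the weights of the bonds touching $\Gamma$ by $1$, or by $e^{-\tau}$ if they join different wells. The sum over the configurations in question then factorizes. A site $x$ of $\Gamma$ in the volume gives $z_{\lambda_x}\leq z_j\exp(\osc e+2\xi_x-\tau1_{\lambda_x=0})$. The sets $A_i$, $i\neq j$, give at most $e^{C\e\tau|\Gamma|}\prod_{i\neq j}Z^i(A_i)$.

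For a lower bound on the partition function keep the same configurations in $A_j$, put the spins of $\Gamma$ in $\cS_j$, and use in each other $A_i$ the configurations which contribute to $Z^j(A_i)$. Every bond touching $\Gamma$ now has both ends in $\cS_j$, and so has weight at least $e^{-2\e\tau}$. Take the ratio and use $C\e\leq c_*$.
\end{proof}

\subsection{The induction}

Call the parameter $t$ {\em $r$-balanced} if $\osc f^{r'}\leq c_*\tau/(r'+1)$ for $0\leq r'\leq r$. This implies $\osc e\leq2c_*\tau$. Let
\[
\Xi_{m,L}=\max\Bigl(\sum_{x\in\Gamma}\xi_x+\bigl|\log Z^i(A)-\log Z^j(A)\bigr|\Bigr),
\]
where the maximum is over $i,j$ and all $m$-pairs with $A$ solid (possibly empty) and $\diam A\leq L$.

\begin{prop}\label{induction}
If $t$ is $\lfloor L/2\rfloor$-balanced, then $(I_L)$ holds and
\begin{equation}\label{star}
\P(\Xi_{m,L}>4c_*\tau m)\leq e^{-c\theta\sqrt m}\qquad\text{for all }m\geq1 .
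\end{equation}
\end{prop}

\begin{proof}
By induction we may assume $(I_{L-2})$, which is void for $L\leq1$. Put $r=\lfloor L/2\rfloor$.

{\em The mean.} Let $(\Gamma,A)$ be as in the definition of $\Xi_{m,L}$. We have
\[
\log Z^j(A)=\sum_{x\in A}\psi_j(x,A\cap H_x).
\]
Let $R_x$ be the distance from $x$ to $A^c$. Then $R_x-1\leq r$, so $A\cap H_x$ and $Q(x,r)\cap H_x$ agree in $Q(x,R_x-1)$. Moreover $x$ is within distance $R_x$ of $\Gamma$. Lemma \ref{local} gives
\[
\Bigl|\log Z^j(A)-\sum_{x\in A}\varphi^r_j(x)\Bigr|\leq2\sum_{\ell\geq1}\ \sum_{y\in Q(0,\ell)}\ \sum_{x\in\Gamma}M_{x+y}Y_{x+y}(\ell).
\]
Apply Lemma \ref{chain} to each innermost sum, to $\xi_x$, to $\varphi_j^0-f_j^0$, and to each $\varphi_j^\ell-\varphi_j^{\ell-1}$ with $\ell\leq r$. We have $\|\varphi^0_j-f^0_j\|_p\leq Cs$, and the other norms are bounded in \eqref{incr}. So the expected maxima add up to at most $C\e^c\tau m$. The remaining deterministic term is at most $|A|\osc f^r\leq2c_*\tau m$, by \eqref{iso}. For small $\e_0$ we obtain
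\[
\E\,\Xi_{m,L}\leq3c_*\tau m .
\]

{\em The tail.} We use the following inequality \cite[Theorem 6.7]{BLM}. Let $X$ be a function of independent variables, and let $X_i$ be its infimum over the $i$-th variable. If $\sum_i(X-X_i)^2\leq v$, then $\P(X>\E X+y)\leq e^{-y^2/(2v)}$.

For $X=\Xi_{m,L}$ we bound $X-X_i$ by the change of the maximizing term. That term depends on at most $Cnm^{d/(d-1)}$ variables, and each changes it by at most $3s/\sqrt n$. So $v\leq Cs^2m^{3/2}$, which gives \eqref{star}. The constant in \eqref{star} depends only on $d$ and $c_*$.

{\em Islands.} Let $A$ be connected and solid, with first site $0$ and diameter $D\leq L$. Consider the Gibbs measure in $A$ with boundary spins in $\cS_j$, and suppose that $A$ is an island. An inner boundary site $x$ has a neighbor $y$ with a different label. The box $Q(x,1)\cap Q(y,1)$ consists of defects, and every site of $Q(x,1)$ lies in it or is adjacent to it. By (T), the inner boundary of $A$ therefore lies in a single component $\Gamma$ of defects. It contains $0$ and has $m>D$ sites.

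The complement of $A$ is connected, infinite and of label $j$, so it does not meet $A_i$ for $i\neq j$. Each such $A_i$ is thus a solid subset of $A$, and $(\Gamma,A_i)$ is an $m$-pair. There are at most $C^m$ choices of $(\Gamma,\lambda_\Gamma,A)$, because $A$ is determined by its inner boundary. If $\Xi_{m,L}\leq4c_*\tau m$ for all $m>D$, then \eqref{energy} and Lemma \ref{peierls} give
\[
\sum_Aq_j(A)\leq\sum_{m>D}C^m\exp\bigl(-(3^{-d}-(4k+7)c_*)\tau m\bigr).
\]
Take $c_*$ small. By \eqref{star} the exceptional event has probability at most $\sum_{m>D}e^{-c\theta\sqrt m}$. This proves $(I_L)$ with constants depending only on $d,k,c_*$, and we take these as $c_1,C_1$.
\end{proof}

{\bf Proof of Theorem \ref{general} (a) and (b).}
If $t$ is $r$-balanced, then $(I_{2r})$ holds, and \eqref{incr} gives
\begin{equation}\label{fr}
|f_j^{r+1}-f_j^r|\leq C\e^c\tau e^{-c\sqrt r}.
\end{equation}
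Let $\vartheta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
\[
\vartheta_r=\prod_{r'=0}^r\vartheta\Bigl(\frac{(r'+1)\osc f^{r'}}{c_*\tau}\Bigr),\qquad f_j=f_j^0+\sum_{r\geq0}\vartheta_r\,(f_j^{r+1}-f_j^r).
\]
Where $\vartheta_r\neq0$ the parameter is $r$-balanced. So the series converges uniformly by \eqref{fr}, and (a) follows.

Now let $\osc f=0$, and suppose that $\vartheta_{r'}=1$ for all $r'<r$. Then $f-f^r$ is the tail of the series, whence
\[
\osc f^r\leq C\e^c\tau\sum_{r'\geq r}e^{-c\sqrt{r'}}\leq\frac{c_*\tau}{2(r+1)} .
\]
Thus $\vartheta_r=1$. By induction $t$ is $r$-balanced for every $r$. So $(I_\infty)$ holds, \eqref{star} holds with $L=\infty$, and $|f_j^r-f_j|\leq C\tau e^{-c\sqrt r}$.

By Lemmas \ref{swap} and \ref{perc} the measures $\mu^j_{Q(x,R)}$ converge almost surely as $R\to\infty$, to a limit $\mu_j[\eta]$ which does not depend on $x$. It is a covariant Gibbs measure. The covariance bound in Lemma \ref{swap} is uniform over events outside a large cube, so $\mu_j[\eta]$ is tail trivial, hence extremal. Summing $(I_\infty)$ over the islands which may contain $0$ gives $\E\mu^j_\Lambda(\s_0\notin\cS_j)\leq Ce^{-c\theta}$ for solid $\Lambda\ni0$, and the same bound for $\mu_j$. \qed

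\section{The metastate on the level of the states}\label{sec:torus}

In this section the model is fixed and $f_1=\dots=f_k$. A quantity is {\em negligible} if it decays faster than every power of $N$. A connected subset of $\T_N$ is {\em small} if its diameter is at most $N/10$, and {\em large} otherwise. Let $\cE_j$ be the event that all components of $\{x:\s_x\notin\cS_j\}$ are small.

\begin{lem}\label{nointerface}
$\E\mu_N\bigl((\cE_1\cup\dots\cup\cE_k)^c\bigr)$ is negligible.
\end{lem}

\begin{proof}
Let $\Gamma_0$ be the union of the large components of defects. A small component can be lifted to $\Z^d$, and its {\em hull} is obtained by filling its holes. The maximal hulls are neither adjacent to each other nor to $\Gamma_0$, and by (T) each has a constant label on its outer boundary. Give that label to all its sites. The resulting {\em coarse label} is constant on each component of $\T_N\setminus\Gamma_0$. If $\Gamma_0$ is empty, some $\cE_j$ holds. So suppose that $|\Gamma_0|\geq N/10$. We enlarge $\Gamma_0$ to a connected frame to which \eqref{star} applies.

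Let $j$ be the most frequent coarse label off $\Gamma_0$, and let $O$ be the set of sites off $\Gamma_0$ with another coarse label. Then $|O|\leq(1-1/k)N^d$, and the outer boundary of $O$ lies in $\Gamma_0$. The isoperimetric inequality on the torus gives $|O|\leq CN|\Gamma_0|$. The {\em seam} at $z$ is the union of the $d$ coordinate hyperplanes through $z$. By averaging there is $z$ whose seam contains at most $C|\Gamma_0|$ sites of $O$.

Add these sites to $\Gamma_0$. Within a hyperplane, each component of the added set is adjacent to $\Gamma_0$ or is the whole hyperplane. So the union has at most $10|\Gamma_0|/N+d$ components. Add shortest paths which join them to each other and to the $2^d$ points $z+\{0,\lfloor N/2\rfloor\}^d$. The result is connected and has at most $C|\Gamma_0|$ sites. Finally add all components of defects which meet it or are adjacent to it, and call the result $\Gamma$. Its outer boundary has no defect, and at least $c|\Gamma|$ of its sites are defects.

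A component $D$ of $\T_N\setminus\Gamma$ is of one of three types.
\begin{itemize}
\item It lies in $O$. Then it avoids the seam at $z$.
\item It lies in a hull. Then it avoids the seam at one of the $2^d$ points.
\item It has coarse label $j$ and lies in no hull. Then its inner boundary has label $j$. Indeed, if an inner boundary site were in a hull, the connected set $\Gamma$ would contain the component of defects bounding that hull, and $D$ would lie inside.
\end{itemize}
In the first two cases cut the torus along the seam which $D$ avoids. Since $\T_N\setminus D$ is connected and meets the seam, $D$ becomes a solid subset of $\Z^d$. So its boundary label is constant by (T), and $\Gamma$ is a frame. For the same reason each $A_i$, $i\neq j$, splits into at most $2^d$ mutually non-adjacent sets, each of which is solid after one of these cuts.

For such a cut put the corresponding point at the origin and represent $\Gamma$ in $\{0,\dots,N-1\}^d$. Let $\hat\Gamma\subset\{0,\dots,N\}^d$ consist of the edges of this box and of all points obtained from points of $\Gamma$ by replacing any set of coordinates by $0$ or $N$. Then $|\hat\Gamma|\leq C|\Gamma|$. The set $\hat\Gamma$ is connected: follow a path in $\Gamma$ to the origin and freeze each coordinate when it reaches $0$ or $N$, which leads to a corner of the box. So $\hat\Gamma$ and any of the solid sets belonging to this cut form a $C|\Gamma|$-pair.

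Apply \eqref{star} to each of the $N^d$ cut tori, completed by independent disorder outside, and to all $m\geq N/10$. Outside an event of negligible probability, \eqref{energy} and Lemma \ref{peierls} then bound the probability of any $(\Gamma,\lambda_\Gamma,j)$ as above by $\exp(-(c-Cc_*)\tau|\Gamma|)$. Here $c$ and $C$ depend only on $d,k$, and we take $c_*\leq c/(2C)$. There are at most $N^dC^m$ triples with $|\Gamma|=m$, and the sum over $m\geq N/10$ is negligible.
\end{proof}

Let $X_j$ be the logarithm of the periodic partition function restricted to $\cE_j$. The next lemma shows that it has no surface term.

\begin{lem}\label{nosurface}
Let $r=\lceil(\log N)^3\rceil$, and compute $\varphi^r_j(x)$ from the periodic disorder. Then
\[
\Bigl\|X_j-\sum_{x\in\T_N}\varphi_j^r(x)\Bigr\|_2
\]
is negligible, and so is $\E X_i-\E X_j$. Moreover $\mu_N(\,\cdot\mid\cE_j)\to\mu_j$ almost surely.
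\end{lem}

\begin{proof}
Consider sets $\Lambda\subset\T_N$ whose complement has no small component. Let $\bar Z^j(\Lambda)$ be $Z^j(\Lambda)$ restricted to $\cE_j$, so that $X_j=\log\bar Z^j(\T_N)$.

Lemmas \ref{swap} and \ref{perc} hold for the restricted measures. The exchange preserves $\cE_j$, because all bonds at a site with $\s_x\notin\cS_j$ are open. Every such site lies in a small island contained in $\Lambda$. The restriction does not affect the conditional law in a small set whose outer boundary is in $\cS_j$, nor that of a single spin known to be in $\cS_j$. Comparing $\T_N$ with a cube of radius $\lfloor N/20\rfloor$ gives the last claim by Borel--Cantelli.

All logarithms below are deterministically $O(N^d)$. We write $\approx$ for equality up to an error with negligible $L^1$ norm, and hence negligible $L^2$ norm. Let $S,S'$ be the hyperplanes $x_i=0$ and $x_i=\lfloor N/2\rfloor$. Identity \eqref{swapid} for the pair $(\Lambda,\Lambda\setminus(S\cup S'))$ gives
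\[
\log\bar Z^j(\Lambda)\approx\log\bar Z^j(\Lambda\setminus S)+\log\bar Z^j(\Lambda\setminus S')-\log\bar Z^j(\Lambda\setminus(S\cup S')).
\]
Start with $\T_N$ and apply this for $i=1,\dots,d$. We obtain $X_j\approx\sum\pm\log\bar Z^j(\Lambda)$, a sum over $4^d$ boxes. In each direction the side of the box is one of the two arcs which omit one point, with sign $+$, or one of the two arcs between the points, with sign $-$.

The boxes lift to $\Z^d$. By $(I_\infty)$ we may drop the restriction in them, and Lemma \ref{local} gives
\[
\log\bar Z^j(\Lambda)\approx\sum_{x\in\Lambda}\psi_j\bigl(x,\Lambda\cap H_x\cap Q(x,r)\bigr).
\]
Fix $x$. Its term depends on $\Lambda$ only through the intersections of the lifted arcs with the intervals $[x_i-r,x_i+r]$. In each direction, among the arcs containing $x_i$, a truncated interval occurs once with each sign or not at all, and the full interval has total sign $+1$. So the terms of $x$ add up to $\varphi^r_j(x)$. Finally $N^d(f_j^r-f_j)$ is negligible, and $f_i=f_j$.
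\end{proof}

The martingale decomposition and the variance bound in the next proof follow \cite{AW}.

\begin{lem}\label{cov}
$N^{-d}\Cov(X_i,X_j)\to\E B_iB_j$. If $\sum_j\omega_jB_j=0$ for some $\omega\in\R^k$, then $\sum_j\omega_j\Delta_j=0$ almost surely.
\end{lem}

\begin{proof}
Let $\eta^x$ be the disorder with $\eta_x$ replaced by an independent copy $\eta'_x$. Then
\[
X_j(\eta)-X_j(\eta^x)=-\log\mu_N\bigl(e^{V(\s_x,\eta_x)-V(\s_x,\eta'_x)}\mid\cE_j\bigr).
\]
This is bounded uniformly in $N$. Compare both $\mu_N(\,\cdot\mid\cE_j)$ and $\mu_j$ with $\mu^j_{Q(x,\sqrt N)}$. It follows that the $L^2$ distance between this difference and the translate of $\Delta_j$ to $x$ tends to $0$, uniformly over $x$ at distance more than $\sqrt N$ from the boundary of the cube.

Reveal the $\eta_x$ in lexicographic order. For such $x$ the martingale increment of $X_j$ is then within $o(1)$ in $L^2$ of the translate of $B_j$. Orthogonality of the increments gives the first claim.

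For the second, $X=\sum_j\omega_jX_j$ has variance $o(N^d)$. Fix a cube $Q$ centered at $0$. For disjoint translates of $Q$, independence gives
\[
\Var X\geq\sum_x\Var\E[X\mid\eta_{Q+x}]\geq\frac14\sum_x\E\Bigl(\E\bigl[X(\eta)-X(\eta^x)\mid\eta_{Q+x},\eta'_x\bigr]^2\Bigr).
\]
There are of order $N^d$ such translates. Letting $N\to\infty$ we find $\E[\sum_j\omega_j\Delta_j\mid\eta_Q,\eta'_0]=0$. Now let $Q$ increase to $\Z^d$.
\end{proof}

{\bf Proof of Theorem \ref{general} (c).}
We use the Berry--Esseen bound for dependency graphs \cite[Theorem 2.7]{CS}. If a sum of $m$ centered variables has variance one, their third absolute moments are at most $v$, and they have a dependency graph of maximal degree $D$, then its Kolmogorov distance from the standard normal law is at most $75D^{10}mv$.

The variables $\varphi^r_j(x)$ in Lemma \ref{nosurface} are bounded uniformly in $N$, and here $D\leq(4r+1)^d$. Apply the bound to linear combinations and use Lemma \ref{cov}. It follows that $N^{-d/2}(X_j-\E X_1)_{j\leq k}$ converges in law to $G$. Changing finitely many $\eta_x$ changes $X_j$ by $O(1)$. So the convergence holds jointly with $\eta$, with $G$ independent of $\eta$.

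Since $B_i\neq B_j$, the same bound gives
\[
\P\bigl(|X_i-X_j|\leq N^{1/4}\bigr)=O(N^{1/4-d/2})\qquad(i\neq j).
\]
This is summable for $d\geq3$. So almost surely, for large $N$, one $X_{j(N)}$ exceeds all the others by $N^{1/4}$. By Lemma \ref{nointerface} and Borel--Cantelli, $\mu_N(\cE_{j(N)})\to1$. By Lemma \ref{nosurface}, $\mu_N[\eta]-\mu_{j(N)}[\eta]$ tends to $0$ on local functions. This is statement (ii) of the selection rule. Finally $(j(N),\eta)$ converges in law to $(\operatorname{argmax}_jG_j,\eta)$, which is statement (i). \qed

\section{Proofs of the main theorems}\label{sec:appl}

\subsection{Block models}

Constants may now depend on the mean-field model, but not on $J$ or $n$. Limits are taken as $n\to\infty$ at fixed small $J$.

\medskip
{\bf Proof of Theorem \ref{thm1}.}
{\em The wells.} The $\nu_j$ are distinct by the mean-field equation. For $\s\in\cS=E^n$ with empirical measure $L$ put
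\[
\cS_j=\{|L-\nu_j|\leq\sqrt J\},\qquad u=2nJ|L-\nu_j(t,\pi)|^2\ \text{ on }\cS_j .
\]
Take $\tau=c'Jn$, $\e=C'J$, $s=C\sqrt n$ and $|t|\leq c''J$, with $c',c''$ small and $C'$ large.

By 1), $\Phi[\pi](\hat\nu)$ exceeds its minimum by $cJ$ when $\pi\hat\nu$ is at distance at least $\sqrt J$ from all $\nu_j$. Together with Sanov's theorem this gives (W1) for large $n$, with $K$ independent of $J$. Condition (W3) is clear. Condition (W4) holds with $r_0=O(\log n)$, because $\theta\geq cJ^2n$. The two inequalities for $u$ in (W2) are clear as well.

For the moment condition let $\hat\pi$ be the empirical law of $\eta_x$. We claim that for some $c>0$
\begin{equation}\label{laplace}
\rho_j[\eta_x]\bigl(e^{cn|L-\nu_j(t,\pi)|^2}\bigr)\leq Ce^{Cn|\hat\pi-\pi|^2}.
\end{equation}
This is trivial unless $|\hat\pi-\pi|$ is a small multiple of $\sqrt J$, since $|L-\nu_j(t,\pi)|^2\leq4J$. In the remaining case consider $\Phi[\hat\pi]$ on $\{\hat\nu:|\hat\pi\hat\nu-\nu_j|\leq\sqrt J\}$. It has a unique minimizer, which lies in the interior and has total $\nu_j(t,\pi)+O(|\hat\pi-\pi|)$, and it grows quadratically away from it. Let $\hat\nu$ be the vector of empirical spin distributions on the sites of each disorder type. The total weight of the configurations with given $\hat\nu$ is at most $e^{-n\Phi[\hat\pi](\hat\nu)}$. Near $\hat\nu_j$ Stirling's formula shows that it is within constant factors of $n^{-|E'|(|E|-1)/2}e^{-n\Phi[\hat\pi](\hat\nu)}$. Comparing the resulting Gaussian sums proves \eqref{laplace}.

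By Jensen's inequality, replacing $c$ by a small multiple of itself raises the right side of \eqref{laplace} to a small power. Since $\sqrt n|\hat\pi-\pi|$ is sub-Gaussian, $\E m_j\leq2$ for large $C'$. So Theorem \ref{general} applies when $J$ is small.

{\em The coexistence point.} We have $e_j/n\to-\Phi_j(t,\pi)$ uniformly in $t$. Let $\mathsf D$ be the derivative in condition 3). By Theorem \ref{general} (a),
\[
\frac1n(f_{j_i}-f_{j_0})_{1\leq i\leq l}=-\mathsf Dt+O(J^2)+O(J^{1+c})+o(1).
\]
Adding $t$ to $\mathsf D^{-1}$ times the left side therefore maps the ball $|t|\leq c''J$ into itself. At a Brouwer fixed point $t_n$ all $f_j$ are equal, by symmetry. So we obtain phases $\mu_j$ with $\E\mu_j(\s_0\notin\cS_j)\leq Ce^{-cJ^2n}$.

Let $t_n\to t_\infty$ along a subsequence, and fix a cube $A$ of side $R$. With probability tending to one, \eqref{star} gives $\log Z^i(A)-\log Z^j(A)\leq CnR^{d-1}$. We have $Z^i(A)\geq\prod_{x\in A}Z^i(\{x\})$. With probability tending to one also $Z^j(A)\leq2\prod_{x\in A}z_j(\eta_x)$, because under $\mu^j_A$ all spins are then likely to be in $\cS_j$. By Sanov's theorem $\Phi_j(t_\infty,\pi)-\Phi_i(t_\infty,\pi)\leq C/R$ for all $i,j,R$. Condition 3) forces $t_\infty=0$.

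{\em The phases and their weights.} By \eqref{tail} with $v=\sqrt n$, we have $L_x\to\nu_j$ in probability under $\E\mu_j$. Given all other spins, $\s_{x,i}=a$ has probability proportional to
\begin{equation}\label{kernel}
\alpha[\eta_{x,i}](a)\exp\Bigl(-dF_{L_x}(a)-2J\sum_{y\sim x}(L_x-L_y)(a)+o(1)\Bigr).
\end{equation}
This kernel approaches $\gamma_j[\eta_{x,i}]$, which proves the claim on finite families of spins.

The measure $\mu_j$ transforms under a local change of the disorder by the corresponding Boltzmann factor, as the finite-volume measures do. So replacing $\eta_{0,i}=b$ by $b'$ changes $\Delta_j$ by
\begin{equation}\label{flip}
\log\mu_j[\eta]\Bigl(\frac{\alpha[b'](\s_{0,i})}{\alpha[b](\s_{0,i})}\Bigr).
\end{equation}
By \eqref{kernel} this is $B_j^\mf[b']-B^\mf_j[b]+o(1)$ in $L^2$, uniformly in $i$. Given $(\eta_y)_{y<0}$, the variable $B_j$ has mean zero. The Efron--Stein inequality in $\eta_{0,1},\dots,\eta_{0,n}$ therefore gives
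\[
\Bigl\|B_j-\sum_{i=1}^n\bigl(B^\mf_j[\eta_{0,i}]-\pi(B_j^\mf)\bigr)\Bigr\|_2^2=o(n).
\]
So $n^{-1}\E B_iB_j\to\Cov_\pi(B^\mf_i,B^\mf_j)$. By condition 2) the $B_j$ are distinct for large $n$, and Theorem \ref{general} (c) applies. The limiting Gaussian vector has no ties, so $w_j\to w_j^\mf$. \qed

\medskip
{\bf Proof of Theorem \ref{thm3}.}
Suppose that along a subsequence there are unit vectors $\omega^n\to\omega$ with $\sum_j\omega^n_j=0$ and $\sum_j\omega_j^nB_j=0$. By Lemma \ref{cov} the same combination of the expressions \eqref{flip} vanishes almost surely. Since $(E')^n$ is finite, this remains true when $\eta_0$ is given any value we like.

Fix $\pi'$ with $\delta=|\pi'-\pi|>0$ much smaller than $J^2$. Change as few coordinates of $\eta_0$ as possible to make its empirical law $\pi'+O(1/n)$, and call the new disorder $\tilde\eta$. With probability tending to one, $\mu_j[\tilde\eta]\leq e^{C\delta n}\mu_j[\eta]$. So under $\mu_j[\tilde\eta]$ it is still exponentially unlikely that a spin in $Q(0,r_0+1)$ leaves $\cS_j$. By \eqref{laplace} we have $m_j(\tilde\eta_y)\leq Ce^{Cn\delta^2}$ in this cube, with probability tending to one. Now \eqref{tail} with $v=C\e n\delta^2$ shows that $|L_y-\nu_j|\leq C\delta$ for $y\in Q(0,1)$, with probability tending to one under $\E\mu_j[\tilde\eta]$.

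Given such neighbors and $\s_0\in\cS_j$, Sanov's theorem shows that the block at $0$ concentrates on the minimizer in the well of
\[
\Phi[\pi'](\hat\nu)+J\sum_{y\sim0}|\pi'\hat\nu-L_y|^2 .
\]
The second term is convex and has gradient $O(J\delta)$ at the non-degenerate minimizer of the first. Hence $L_0=\nu_j(0,\pi')+O(J\delta)$. By \eqref{kernel}, the expression \eqref{flip} at $\tilde\eta$ equals the derivative of $-\Phi_j(0,\cdot)$ at $\pi'$ in the direction $\delta_{b'}-\delta_b$, up to $O(J\delta)+o(1)$. We conclude that
\[
\Bigl|\sum_j\omega_j\nabla_\pi\Phi_j(0,\pi')\Bigr|\leq CJ|\pi'-\pi|
\]
for all $\pi'\neq\pi$ close enough to $\pi$. So $\sum_j\omega_j\nabla_\pi\Phi_j(0,\pi)=0$ and $|\sum_j\omega_j\nabla_\pi^2\Phi_j(0,\pi)|\leq CJ$. For small $J$ this contradicts the assumption. Affinely independent vectors are all extreme in their convex hull, so all weights are positive. \qed

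\subsection{Nearest-neighbor models}

{\bf Proof of Theorem \ref{thm2}.}
Take $n=1$, $\cS_j=\{j\}$ and $u=0$. Subtract $\beta/2$ from $U$ for each end of a bond which lies in $\cS_0$, and add $d\beta$ to $V$ on $\cS_0$. This does not change the Hamiltonian. Let $t$ range over $\{\sum_jt_j=0,\ |t|\leq1\}$. For large $\beta$ and small $g$, conditions (W1)--(W4) hold with
\[
\tau=\beta,\qquad K=\max W,\qquad s=2\beta g\|h\|_\infty,\qquad r_0=1,\qquad\e=1/\theta .
\]
Here $\theta\to\infty$ as $\beta\to\infty$ and $g\to0$. Since $e_j=-\beta t_j$, we have $t+f(t)/\beta=O(\e^c)$. Project this map onto $\{\sum_jt_j=0\}$ and take a fixed point. It satisfies $t=O(\e^c)$ and $f_1=\dots=f_k$.

By Jensen's inequality, $\Delta_j$ lies between the means of $\beta g(h(\s_0,\eta_0')-h(\s_0,\eta_0))$ under $\mu_j[\eta]$ and under $\mu_j[\eta^0]$. Under either measure $\s_0\neq j$ has average probability at most $Ce^{-c\theta}$. Hence $B_j/(\beta g)\to-h(j,\eta_0)$ in $L^2$. The limits are distinct, so Theorem \ref{general} (c) applies for large $\beta$ and small $g$. \qed

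\end{document}
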